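\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kpc}{\mathcal{K}^n_{\mathrm{pc}}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
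\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spaces of Unbounded Convex Bodies]{Projective Deformations and the Topology\\ of Spaces of Unbounded Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the space $\K^n$ of convex bodies in $\R^n$ with boundary homeomorphic to $\R^{n-1}$ is, in Ghomi's asymptotic topology, homeomorphic to $\Sp^{n-1}\times\ell^2$. So is the space of complete noncompact positively curved convex hypersurfaces, in the $C^\infty$ topology. The proofs rest on a deformation which flattens all elements of $\K^n$ by projective transformations, shrinks their normal cones monotonically, and is continuous in the bounded-Hausdorff, asymptotic, and $C^k$ topologies at once. We also show that the space of all proper unbounded convex bodies, in the bounded-Hausdorff topology, deformation retracts onto a sphere of quadrics of dimension $n(n+3)/2-2$.
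\end{abstract}

\maketitle

\section{Introduction}
The space of compact convex bodies in $\R^n$, $n\geq 2$, is known up to homeomorphism: it is the product of the Hilbert cube with a Euclidean space \cite{AJ}. Less is known about \emph{unbounded convex bodies}, i.e., noncompact closed convex sets with nonempty interior. Ghomi \cite{Gho} studied the space $\K^n$ of those whose boundary is homeomorphic to $\R^{n-1}$, and the space $\partial\K^n$ of their boundaries. He used the \emph{asymptotic topology}, in which the bodies and their recession cones both converge in the bounded-Hausdorff sense. His main theorem states that $\K^n$ has a regularity preserving strong deformation retraction onto the space $\Hs^n\cong\Sp^{n-1}$ of half-spaces with boundary through the origin, along which the total curvature $\tau$ is monotone, and likewise for $\partial\K^n$. We strengthen this theorem in three ways. First, the flattening may be performed by projective transformations, and continuously in all the usual topologies (Section \ref{sec:prelim}).

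\begin{thm}\label{thm:flat}
There is an $O(n)$-equivariant strong deformation retraction $(K,t)\mapsto K_t$ of $\K^n$ onto $\Hs^n$, which descends to one of $\partial\K^n$ onto $\partial\Hs^n$, such that:
\begin{enumerate}
\item For $t<1$, $\partial K_t$ is the image of an open subset of $\partial K$ under a projective transformation.
\item The deformation is continuous in both the bounded-Hausdorff and the asymptotic topology. On $C^k$ bodies, $1\leq k\leq\infty$, it is continuous in the $C^k$ topology as well.
\item The unit normal cones of $K_t$ are nested and shrink uniformly to one vector. Further, $\tau(K_t)$ is continuous, and is strictly decreasing unless $\tau(K)=0$.
\end{enumerate}
\end{thm}

By (1), this deformation preserves $C^k$ and analytic regularity, so Theorem \ref{thm:flat} contains \cite[Thm. 1.1]{Gho}. It also preserves strict convexity and positive curvature for $t<1$. Our second result passes from homotopy type to homeomorphism type. Here $\ell^2$ is the separable Hilbert space, $\K^n_+\subset\K^n$ consists of the bodies which contain no line, and $\Kpc\subset\K^n_+$ consists of those whose boundary is $C^\infty$ and has positive Gaussian curvature.

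\begin{thm}\label{thm:homeo}
\mbox{}
\begin{enumerate}
\item In the asymptotic topology $\K^n$ is homeomorphic to $\Sp^{n-1}\times\ell^2$. So is every $G_\delta$ subset of $\K^n$ which contains $\Kpc$, in particular $\K^n_+$, the subspace of strictly convex bodies, and the subspace of $C^1$ bodies.
\item In the asymptotic topology $\partial\K^n$ is homeomorphic to the quotient of $\Sp^{n-1}\times\R\times\ell^2$ by the identifications $(e,s,0)\sim(-e,-s,0)$.
\item In the $C^\infty$ topology, with or without its asymptotic refinement, $\Kpc$ is homeomorphic to $\Sp^{n-1}\times\ell^2$.
\end{enumerate}
\end{thm}

The work \cite{Gho} was prompted by a question of Rosenberg on deformations of complete positively curved hypersurfaces. Item (3) identifies the space of these hypersurfaces in its smooth topology. Our third result removes the hypothesis on $\partial K$. Let $\U^n$ be the space of all unbounded convex bodies other than $\R^n$. Besides $\K^n$ it contains the cylinders over compact convex bodies, whose $n-1$ topological types are treated one at a time in \cite[Thm. 6.1]{Gho}. In the bounded-Hausdorff topology all these types fit together to form a homotopy sphere. Let $\Q^n\subset\U^n$ consist of the quadrics
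\begin{equation}\label{eq:quadric}
\{x\in\R^n\mid \la Sx,x\ra+2\la v,x\ra\leq 1\},
\end{equation}
where $S$ is a singular positive semidefinite symmetric matrix and $\tr S+\|v\|^2=1$.

\begin{thm}\label{thm:all}
In the bounded-Hausdorff topology $\U^n$ admits a strong deformation retraction onto $\Q^n$, and $\Q^n$ is homeomorphic to $\Sp^{n(n+3)/2-2}$.
\end{thm}

Thus the proper unbounded convex bodies have the homotopy type of $\Sp^3$ in the plane, and of $\Sp^7$ in space. We make no claim that this last retraction preserves regularity.

The proofs begin with a continuous choice of a relative interior point in every closed convex set (Section \ref{sec:center}). This replaces the central direction and apex of \cite{Gho}, which are not continuous as defined in the arXiv version of that paper (Note \ref{note:gap}). Accordingly we do not use the deformations constructed there. In Section \ref{sec:flat} we flatten a body by shrinking its polar to a point, and in Section \ref{sec:approx} we verify the hypotheses of Toru\'nczyk's characterization of Hilbert manifolds. The theorems are then proved in Section \ref{sec:proofs}.

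The study of hyperspaces of convex sets by infinite-dimensional topology goes back to Nadler, Quinn, and Stavrakas \cite{NQS}. Sakai and Yang \cite{SY} identified the space of all closed convex subsets of $\R^n$, and Escobedo-Bustamante and Jonard-P\'erez \cite{EJ} studied those of a fixed dimension. Closest to Theorem \ref{thm:homeo} are Belegradek's results on smooth compact bodies \cite{Bel}, and the results of \cite{BH,BB} on complete nonnegatively curved metrics on the plane. As in \cite{Bel}, we use Schneider's regularization, and the principle from \cite[Sec. 1.3]{BRZ} that discrete approximations exist in a homotopy dense subset of a locally compact space whose complement is also homotopy dense. The description of singular semidefinite matrices used for Theorem \ref{thm:all} is the one behind Vassiliev's theorem on the order complex of linear subspaces \cite{Vas}. To our knowledge the spaces in Theorems \ref{thm:homeo} and \ref{thm:all} have not been identified before.

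\section{Preliminaries: Topologies and Polarity}\label{sec:prelim}

\subsection{Basic notation and terminology}
Throughout, $n\geq2$, $o$ is the origin, and $\B^n$ is the closed unit ball. We write $\ri A$ for the relative interior of a convex set $A$, and $\cone A$ for the set of nonnegative multiples of its points. Then $\ri(\cone A)$ consists of the positive multiples of points of $\ri A$ \cite[Sec. 6]{Roc}. A convex cone $C$ is a linear subspace if and only if $o\in\ri C$. Its polar cone is $C^*:=\{y\mid\la y,\cdot\ra\leq0\text{ on }C\}$. The support function of a compact convex set $E$ is $h_E(x):=\max_E\la x,\cdot\ra$.

The \emph{recession cone} of a convex body $K$ is $\rc(K):=\{v\mid K+v\subset K\}$. Splitting off the largest linear subspace of $\rc(K)$ shows that $K\in\K^n$ if and only if $\rc(K)$ is not a linear subspace; see \cite[Sec. 2.2]{Gho}. Set $N(K):=\rc(K)^*$. The cone $\nc(K)$ of outward normals to the support hyperplanes of $K$ satisfies
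\begin{equation}\label{eq:nc}
\ri N(K)\subset\nc(K)\subset N(K)
\end{equation}
by \cite[Cor. 14.2.1, Thm. 23.4]{Roc}. The \emph{unit normal cone} is $\nc(K)\cap\Sp^{n-1}$. Its measure, which equals that of $N(K)\cap\Sp^{n-1}$, is the \emph{total curvature} $\tau(K)$.

\subsection{Bounded-Hausdorff and asymptotic topologies}
Let $\F$ be the space of nonempty closed convex subsets of $\R^n$ with the \emph{bounded-Hausdorff topology}. So $A_i\to A$ means that each point of $A$ is a limit of points $x_i\in A_i$, and all cluster points of such sequences lie in $A$. We use the following standard facts \cite[Chaps. 4, 11]{RW}. The space $\F$ is locally compact, separable, and metrizable. On compact sets its topology is that of the Hausdorff metric, or of uniform convergence of support functions on $\Sp^{n-1}$. The cones form a compact subset of $\F$, on which $C\mapsto C^*$ is continuous. If $A_i\to A$, then:
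\begin{enumerate}
\item[(a)] the nearest point projections $\Pi_{A_i}$ converge pointwise to $\Pi_A$;
\item[(b)] each point of $\inte A$ has a neighborhood which lies in $A_i$ for large $i$;
\item[(c)] $A_i\cap A_i'\to A\cap A'$, provided that $A_i'\to A'$ and $A\cap\inte A'\neq\emptyset$;
\item[(d)] every cluster point of a sequence $v_i\in\rc(A_i)$ lies in $\rc(A)$.
\end{enumerate}
We say $K_i\to K$ \emph{asymptotically} if $K_i\to K$ and $\rc(K_i)\to\rc(K)$. Then $N(K_i)\to N(K)$, and so $\tau(K_i)\to\tau(K)$ by continuity of the volume of $N(K)\cap\B^n$. Each topology on $\K^n$ gives $\partial\K^n$ the quotient topology under $K\mapsto\partial K$. This map identifies only the two sides of each hyperplane, since every other element of $\K^n$ is the convex hull of its boundary \cite[Lemma 1.4.1]{Sch}.

\subsection{Polarity}
The polar of $A$ is $A^\circ:=\{y\mid\la y,\cdot\ra\leq1\text{ on }A\}$. Polarity is a homeomorphism between convex bodies $K$ with $o\in\inte K$ and compact convex sets $D$ containing $o$, and $h_D$ is the \emph{gauge} of $K=D^\circ$. For any compact convex set $E$, the body $E^\circ=\{h_E\leq1\}$ depends continuously on $E$, has gauge $\max\{h_E,0\}$, and satisfies
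\[
\rc(E^\circ)=\{h_E\leq0\},\qquad N(E^\circ)=\cl(\cone E).
\]

\begin{lem}\label{lem:polar}
On the compact convex sets $E$ with $o\notin E$, the map $E\mapsto E^\circ$ takes values in $\K^n$ and is asymptotically continuous.
\end{lem}
\begin{proof}
Since $E$ lies in an open half-space, $\cone E$ is closed and is not a subspace. Its intersection with $\Sp^{n-1}$ is the radial projection of $E$, which depends continuously on $E$.
\end{proof}

\subsection{Smooth topologies}\label{subsec:smooth}
Let $1\leq k\leq\infty$, and let $K_i$, $K\in\U^n$ have $C^k$ boundaries. We say $K_i\to K$ in the \emph{$C^k$ topology} if $K_i\to K$, and near each point of $\partial K$ the hypersurfaces $\partial K_i$ converge to $\partial K$ in $C^k$ as graphs. Take any points $p_i\to p\in\inte K$, and let $\gamma_i$, $\gamma$ be the gauges of $K_i-p_i$, $K-p$. By the implicit function theorem, the condition on graphs is equivalent to
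\begin{equation}\label{eq:Ck}
\gamma_i\to\gamma\quad\text{in $C^k$ on compact subsets of }\{\gamma>0\}.
\end{equation}
To metrize this convergence, fix a smooth function $\chi$ with $\chi(s)=0$ for $s\leq1/4$ and $\chi(s)=s$ for $s\geq1/2$. Set $F_K(x):=\chi(\gamma(x-p))$, where $p$ is the center $m(K)$ of Section \ref{sec:center}. By homogeneity of gauges, the $C^k$ topology is induced by $K\mapsto(K,F_K)\in\F\times C^k(\R^n)$, with $C^k$ convergence on compact sets in the second factor. Its \emph{asymptotic refinement} requires in addition that the recession cones converge. We call these topologies, together with the bounded-Hausdorff and asymptotic ones, \emph{admissible}.

\subsection{Hilbert manifolds}\label{subsec:hilbert}
Spaces in this subsection are separable and metrizable, and $I^\infty$ is the Hilbert cube. Convex subsets of Fr\'echet spaces are absolute neighborhood retracts (ANRs), as are open subsets and retracts of ANRs, and spaces which are locally ANRs \cite{Hu}. Two maps into $X$ are \emph{$\V$-close}, for an open cover $\V$ of $X$, if their values at each point lie in a common member of $\V$. A closed subset of an ANR is a \emph{$Z$-set} if some homotopy starting at the identity avoids it at all positive times. We need three classical results.
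\begin{enumerate}
\item[(A)] (Hanner \cite{Han}) $X$ is an ANR if, for each open cover $\V$, its identity is homotopic to a map which factors through an ANR, by a homotopy each of whose tracks lies in a member of $\V$.
\item[(B)] (Toru\'nczyk \cite{Tor}) A completely metrizable ANR $X$ is an $\ell^2$-manifold if it has the \emph{discrete approximation property}: for each open cover $\V$ and maps $f_i\colon I^\infty\to X$, $i=1,2,\dots$, there are maps $g_i$ which are $\V$-close to $f_i$ and whose images form a discrete family.
\item[(C)] (\cite{HS,AM}, see also \cite[Chap. IX]{BP}) Each homotopy equivalence between $\ell^2$-manifolds is homotopic to a homeomorphism. A homeomorphism between $Z$-sets of an $\ell^2$-manifold which is homotopic to the inclusion extends to a homeomorphism of the manifold.
\end{enumerate}
In (B) it is enough to produce locally finite families. Indeed, apply that weaker property to a sequence in which each $f_i$ is repeated infinitely often. A compact set meets only finitely many of the resulting images, so we may inductively select approximations of $f_1,f_2,\dots$ with disjoint images. A locally finite family of disjoint compact sets is discrete.

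For a family $\V$ of open sets in a metric space $(X,d)$, put
\begin{equation}\label{eq:alpha}
\alpha(x):=\tfrac12\sup_{V\in\V}\min\{1,\dist(x,X\setminus V)\}.
\end{equation}
This function is $\frac12$-Lipschitz and is positive precisely on $W:=\bigcup\V$. For $x\in W$, the ball of radius $\alpha(x)$ about $x$ lies in a member of $\V$. If $H_s$ is a homotopy with $H_0=\mathrm{id}$, then there is a continuous function $t\colon W\to(0,1]$ such that
\begin{equation}\label{eq:small}
d(H_s(x),x)<\alpha(x)/2\quad\text{for }0\leq s\leq t(x).
\end{equation}
For instance, take half the distance, truncated at $1$, from $(x,0)$ to the closed subset of $W\times[0,1]$ where this inequality fails.

\section{The Gaussian Center}\label{sec:center}
Let $\mu$ be the standard Gaussian probability measure on $\R^n$. We define the \emph{center} of $A\in\F$ by
\[
m(A):=\int\Pi_A(x)\,d\mu(x).
\]
This is an analogue of the Steiner point which makes sense for unbounded sets. Projections of Gaussian vectors are a standard tool in the integral geometry of cones \cite{MT}. Item (2) below gives a continuous choice of directions of the kind found by Wu \cite{Wu}.

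\begin{prop}\label{prop:center}
The map $m\colon\F\to\R^n$ is continuous and $O(n)$-equivariant. Furthermore:
\begin{enumerate}
\item $m(A)\in\ri A$.
\item If $C$ is a cone, then $m(C)\in C\cap(-C^*)$, and $m(C)=o$ if and only if $C$ is a linear subspace.
\item To each compact $D\in\F$ one may continuously assign a positive semidefinite matrix $M(D)$, whose range is the span of $D-D$, so that $m(D)+M(D)\B^n\subset D$.
\end{enumerate}
\end{prop}
\begin{proof}
Equivariance is clear. Since $\|\Pi_A(x)\|\leq\|\Pi_A(o)\|+\|x\|$, continuity follows from (a) by dominated convergence.

(1) As an average of points of $A$, $m(A)$ lies in $A$. If it is not in $\ri A$, then some linear function $l$, nonconstant on $A$, attains its maximum over $A$ at $m(A)$. Since $\mu$ has full support, the continuous function $l\circ\Pi_A$ is then identically equal to this maximum. This is impossible, because $\Pi_A$ is onto $A$.

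(2) Integrating Moreau's decomposition $x=\Pi_C(x)+\Pi_{C^*}(x)$ gives $m(C)=-m(C^*)$. If $m(C)=o$, then $C$ is a subspace by (1). The converse holds by symmetry.

(3) Write $z:=\Pi_D(x)-\Pi_D(y)$, and set
\[
M(D):=\frac12\iint\frac{zz^T}{\|z\|}\,d\mu(x)\,d\mu(y),
\]
where the integrand is $0$ when $z=o$. This is continuous in $D$ by dominated convergence, and $\la M(D)\xi,\xi\ra=0$ exactly when $\la\xi,\cdot\ra$ is constant on $D$. For $b\in\B^n$, the point $m(D)+M(D)b$ is the average of
\[
\frac{\Pi_D(x)+\Pi_D(y)}2+\Big\la\frac z{\|z\|},b\Big\ra\frac z2,
\]
which lies on the segment joining $\Pi_D(x)$ and $\Pi_D(y)$. So it belongs to $D$.
\end{proof}

\begin{note}\label{note:gap}
In the arXiv version of \cite{Gho}, the central direction of $K$ is the normalized centroid of $\rc(K)\cap\Sp^{n-1}$, taken in the dimension of that set. This is not asymptotically continuous. Let $C_\epsilon\subset\R^3$ be the cone generated by $(1,0,0)$, $(0,1,0)$, and $(0,1,\epsilon)$. As $\epsilon\to0$, the central direction of $C_\epsilon+\B^3$ tends to the direction of $(2,\pi,0)$, while that of the limit $C_0+\B^3$ is the direction of $(1,1,0)$. The apex is discontinuous as well: the bodies $y\geq|x-i^2|/i-i$ converge asymptotically to the upper half-plane, while their vertices $(i^2,-i)$ escape to infinity.
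\end{note}

\section{Projective Flattening}\label{sec:flat}
For $K\in\K^n$ set
\[
p:=m(K),\qquad D:=(K-p)^\circ,\qquad\gamma:=h_D.
\]
Then $N(K)=\cl(\cone D)$ is not a subspace, so $o\notin\ri N(K)$. On the other hand $m(D)\in\ri N(K)$ by Proposition \ref{prop:center}. Thus we may define
\[
e:=\frac{m(D)}{\|m(D)\|},\qquad w:=\gamma(e)\,e,\qquad q:=p+\frac e{\gamma(e)},
\]
since $\gamma(e)\geq\|m(D)\|>0$. All these objects are $O(n)$-equivariant, and depend continuously on $K$ in the bounded-Hausdorff topology. For $0\leq t\leq1$ let
\begin{equation}\label{eq:Kt}
D_t:=(1-t)D+tw,\qquad p_t:=p-tq,\qquad K_t:=p_t+D_t^\circ.
\end{equation}
So $K_t-p_t=\{\gamma_t\leq1\}$, where $\gamma_t:=(1-t)\gamma+t\la w,\cdot\ra$.

\begin{prop}\label{prop:flat}
The bodies $K_t$ belong to $\K^n$ and satisfy items (1)--(3) of Theorem \ref{thm:flat}. Further, $K_0=K$ and $K_1=\{\la e,\cdot\ra\leq0\}$.
\end{prop}

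The proof rests on the following observation.

\begin{lem}\label{lem:nest}
If $0\leq s<t\leq1$, then $o\notin D_t$ and $N(K_t)\setminus\{o\}\subset\ri N(K_s)$.
\end{lem}
\begin{proof}
The point $(1-s)m(D)+sw$ lies in $\ri D_s$ and is a positive multiple of $w$. Hence $w\in\ri N(K_s)$. The sum of a point of a convex cone and a relative interior point is a relative interior point. Therefore
\[
D_t=\frac{1-t}{1-s}D_s+\frac{t-s}{1-s}w\subset\ri N(K_s).
\]
Taking $s=0$ shows that $o\notin D_t$. So $N(K_t)=\cone D_t$, and the inclusion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
The formulas for $K_0$ and $K_1$ are immediate, and $K_t\in\K^n$ by Lemmas \ref{lem:nest} and \ref{lem:polar}. If $\gamma(x)=0$, then $x\in\rc(K)=N(K)^*$, and so $\la w,x\ra\leq0$. Thus
\begin{equation}\label{eq:pos}
\{\gamma_t>0\}\subset\{\gamma>0\}\qquad\text{for all }t\in[0,1].
\end{equation}

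(1) For $t<1$ consider the projective transformation
\[
P_t(y):=\frac y{1-t+t\la w,y\ra}.
\]
On $\partial K-p=\{\gamma=1\}$ we have $P_t(y)=y/\gamma_t(y)$. So $P_t$ maps the open subset where $\gamma_t>0$ into $\partial K_t-p_t=\{\gamma_t=1\}$. It is onto: if $\gamma_t(x)=1$, then $y:=x/\gamma(x)$ is defined by \eqref{eq:pos}, $\gamma_t(y)>0$, and $P_t(y)=x$.

(2) Bounded-Hausdorff continuity is clear from \eqref{eq:Kt}. Suppose that $K^i\to K$ asymptotically and $t_i\to t$. If $t>0$, then $K^i_{t_i}\to K_t$ asymptotically by Lemma \ref{lem:polar}. If $t=0$, note that $\rc(K^i_{t_i})\supset\rc(K^i)$ by Lemma \ref{lem:nest}. Since $\rc(K^i)\to\rc(K)$, this and (d) give $\rc(K^i_{t_i})\to\rc(K)$. Finally, if $K^i\to K$ in the $C^k$ topology, then $\gamma^i_{t_i}\to\gamma_t$ in $C^k$ on compact subsets of $\{\gamma>0\}$. By \eqref{eq:pos} and \eqref{eq:Ck}, $K^i_{t_i}\to K_t$ in the $C^k$ topology.

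(3) The unit normal cones are nested by Lemma \ref{lem:nest} and \eqref{eq:nc}. They converge uniformly to $e$, and $\tau(K_t)$ is continuous, by (2). If $\tau(K)>0$, then $D$ has interior points, and so does $D_s$ for $s<1$. For $t>s$, the nonempty compact set $N(K_t)\cap\Sp^{n-1}$ then lies in the proper open subset $\inte N(K_s)\cap\Sp^{n-1}$ of the sphere. As the sphere is connected, the difference of these sets is open and nonempty. So $\tau(K_t)<\tau(K_s)$.
\end{proof}

\section{Smoothing and Discrete Approximation}\label{sec:approx}
Here we check the hypotheses of Toru\'nczyk's theorem.

\begin{prop}\label{prop:anr}
Let $\Kpc\subset X\subset\K^n$, and give $X$ an admissible topology, where for the $C^k$ topologies we assume that $X$ consists of $C^k$ bodies. Then $X$ is an ANR which is homotopy equivalent to $\Sp^{n-1}$.
\end{prop}

\begin{prop}\label{prop:dap}
The following spaces have the discrete approximation property:
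\begin{enumerate}
\item any $X$ with $\Kpc\subset X\subset\K^n$, in the asymptotic topology;
\item $\Kpc$, in the $C^\infty$ topology or its asymptotic refinement.
\end{enumerate}
\end{prop}

\subsection{Smoothing}
Let $\Y$ be the set of pairs $(p,G)$, where $p\in\R^n$ and $G\colon\R^n\to\R$ is positively homogeneous of degree one, is $C^\infty$ away from $o$, is negative somewhere, and has Hessian positive definite on $x^\perp$ at each $x\neq o$. This is an open subset of the Fr\'echet space $\R^n\times C^\infty(\Sp^{n-1})$, and so is an ANR. Set
\[
\Phi(p,G):=p+\{G\leq1\}.
\]
Here $G$ is the support function of a compact convex set which misses $o$, so $\Phi(p,G)\in\K^n$. The tangent hyperplane of $\{G=1\}$ at $x$ is transversal to $x$, which spans the kernel of the Hessian. Hence $\Phi(p,G)\in\Kpc$. By Lemma \ref{lem:polar} and \eqref{eq:Ck}, convergence of $(p,G)$ in $\R^n\times C^k(\Sp^{n-1})$ implies asymptotic and $C^k$ convergence of $\Phi(p,G)$. In particular $\Phi$ is continuous for all admissible topologies.

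\begin{lem}\label{lem:smooth}
There is a map $\Psi\colon\K^n\times(0,1]\to\Y$, continuous in the bounded-Hausdorff topology, such that the homotopy given by $\widetilde K_0:=K$ and $\widetilde K_t:=\Phi(\Psi(K,t))$ is continuous in every admissible topology. The first component of $\Psi(K,t)$ is the point $p_t$ of \eqref{eq:Kt}.
\end{lem}
\begin{proof}
For $t>0$ let $\delta>0$ and $R$ be the minimum and maximum of the norm on $D_t$, and put $\epsilon:=t\delta/(2+2R)\leq t/2$. Fix a smooth radial function $\phi\geq0$ with integral one, supported in $1/2\leq\|z\|\leq1$, and set
\[
G(x):=\int\gamma_t\big(x+\epsilon\|x\|z\big)\phi(z)\,dz+\epsilon\|x\|.
\]
The integral is a support function \cite[Thm. 3.4.1]{Sch}. The substitution $y=x+\epsilon\|x\|z$ shows that it is smooth for $x\neq o$, and that it depends continuously on $(K,t)$ in $C^\infty(\Sp^{n-1})$. The last term gives the Hessian condition. Since $\gamma_t$ is $R$-Lipschitz, $|G-\gamma_t|\leq t\delta/2$ on $\Sp^{n-1}$. So $G=h_E$ for a set $E$ within Hausdorff distance $t\delta/2$ of $D_t$. In particular $o\notin E$, and we may set $\Psi(K,t):=(p_t,G)\in\Y$.

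It remains to consider $K^i\to K$ and $t_i\to0^+$. The corresponding sets $E_i$ converge to $D$, which gives $\widetilde K^i_{t_i}\to K$. The radial projections of $E_i$ and $D^i_{t_i}$ to $\Sp^{n-1}$ are within Hausdorff distance $t_i$ of each other. So if $K^i\to K$ asymptotically, then $N(\widetilde K^i_{t_i})$ has the same limit as $N(K^i_{t_i})$, which is $N(K)$ by Proposition \ref{prop:flat}. If $K^i\to K$ in $C^k$, then, since $\epsilon_i\to0$, differentiation under the integral shows that $G_i\to\gamma$ in $C^k$ on compact subsets of $\{\gamma>0\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anr}]
The homotopy $\widetilde K_t$ maps $X$ into itself. Given an open cover of $X$, stop this homotopy at the time $t(K)>0$ provided by \eqref{eq:small}. The resulting map factors through $\Y$, so $X$ is an ANR by (A). Let $X'$ be $\K^n$, or the set of its $C^k$ elements in the case of a $C^k$ topology. The same homotopy shows that $K\mapsto\widetilde K_1$ is a homotopy inverse of the inclusion $X\subset X'$. By Proposition \ref{prop:flat}, $K\mapsto K_1$ deforms $X'$ into $\Hs^n$, and we check in Section \ref{subsec:proof1}, directly from \eqref{eq:Kt}, that $\Hs^n$ stays fixed. So $X'\simeq\Sp^{n-1}$.
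\end{proof}

\subsection{The asymptotic topology}
Let $Z\subset\F\times\F$ be the space of pairs $(K,C)$, where $K\neq\R^n$ is a convex body and $C\subset\rc(K)$ is a closed convex cone which is not a subspace. We identify $\K^n$, in its asymptotic topology, with the set of pairs for which $C=\rc(K)$.

\begin{lem}\label{lem:Z}
The space $Z$ is locally compact, and $\K^n$ is a $G_\delta$ subset of $Z$. There are homotopies $a_t,b_t\colon Z\to Z$ starting at the identity such that, for all $t>0$, $a_t(Z)\subset\K^n$ and $b_t(Z)\subset Z\setminus\K^n$.
\end{lem}
\begin{proof}
The conditions that $K$ have interior points, $K\neq\R^n$, and $m(C)\neq o$ are open. The condition that $C$ be a cone in $\rc(K)$ is closed, by (d). So $Z$ is locally compact by Proposition \ref{prop:center}(2). Again by (d), for each $j$ the pairs such that $\rc(K)$ contains a unit vector at distance at least $1/j$ from $C$ form a closed set. The union of these sets is $Z\setminus\K^n$.

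Let $p:=m(K)$, and for $t>0$ define
\[
a_t(K,C):=\Big(K\cap\big(p+C+t^{-1}\B^n\big),\,C\Big).
\]
The new body has recession cone $\rc(K)\cap C=C$. It varies continuously for $t>0$ by (c). Since it agrees with $K$ within distance $1/t$ of $p$, the homotopy extends continuously by $a_0:=\mathrm{id}$.

Next let $u:=m(C)/\|m(C)\|$, so that $u\in C$ and $\la u,\cdot\ra\geq0$ on $C$. With $\gamma$ the gauge of $K-p$, define $b_t(K,C):=(K',C')$, where
\[
K':=p+\{(1-t)\gamma-t\la u,\cdot\ra\leq1\},\qquad C':=C\cap\{x\mid\la u,x\ra\geq t\|x\|/2\}.
\]
Then $b_0=\mathrm{id}$. Both sets vary continuously; for $C'$ this follows from (c), since $u$ is interior to the second cone. Let $t>0$. The cone $C'$ contains $u$ but not $-u$, so it is not a subspace. The function $(1-t)\gamma-t\la u,\cdot\ra$ is positive at $-u$, so $K'\neq\R^n$. It is negative on $C'\setminus\{o\}$, because $\gamma$ vanishes on $C$. Hence $C'\setminus\{o\}\subset\inte\rc(K')$, and in particular $(K',C')\in Z$. If $C'$ were equal to $\rc(K')$, then $C'\cap\Sp^{n-1}$ would be a nonempty proper subset of the sphere which is both open and closed. So $(K',C')\notin\K^n$.
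\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dap}(1)]
Let $d$ be a metric on the one-point compactification $\widehat Z$ of $Z$. Given an open cover $\V$ of $X$, extend its members to open subsets of $Z$. Let $W\supset X$ be their union, and let $\alpha\colon\widehat Z\to\R$ be the associated function \eqref{eq:alpha}. Applying \eqref{eq:small} to $b_t$ yields a continuous map
\[
\beta\colon W\to Z\setminus\K^n,\qquad d(\beta(z),z)<\alpha(z)/2.
\]
Let $f_i\colon I^\infty\to X$ be given. Apply to $\beta\circ f_i$ first the homotopy $a_t$, and then the homotopy of Lemma \ref{lem:smooth}, each for a short time. By compactness of $I^\infty$, this gives maps $g_i\colon I^\infty\to\Kpc\subset X$ with
\[
d(g_i,\beta\circ f_i)<\min\{1/i,\,\alpha(f_i)/2\}.
\]
Then $d(g_i,f_i)<\alpha(f_i)$, so $g_i$ is $\V$-close to $f_i$.

Suppose that the images of the $g_i$ are not locally finite. Then, along a subsequence, $g_i(\xi_i)\to y\in X$ for some $\xi_i\in I^\infty$, and $f_i(\xi_i)\to z\in\widehat Z$. We have $d(y,z)\leq\alpha(z)$. If $z\notin W$, then $\alpha(z)=0$ and $z=y\in W$, which is absurd. So $z\in W$, and therefore $y=\lim\beta(f_i(\xi_i))=\beta(z)\notin\K^n$, a contradiction.
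\end{proof}

\subsection{The smooth topology}
Here we separate the maps by oscillations which are small in low order derivatives and large in high order ones.

\begin{proof}[Proof of Proposition \ref{prop:dap}(2)]
Let $d_0$ be a metric for the bounded-Hausdorff or the asymptotic topology, as appropriate, and use the metric
\[
d(K,K'):=d_0(K,K')+\sum_{k=1}^\infty2^{-k}\min\big\{1,\|F_K-F_{K'}\|_{C^k(k\B^n)}\big\}.
\]
Given $\V$ and $f_i\colon I^\infty\to\Kpc$, define $\alpha$ by \eqref{eq:alpha}. Choose $t_i>0$ so small that the maps $(p_i,G_i):=\Psi(f_i,t_i)$ satisfy
\[
d\big(\Phi(p_i,G_i),f_i\big)<\min\{1/i,\,\alpha(f_i)/2\},\qquad\|p_i-m(f_i)\|<1/i
\]
on $I^\infty$. Let $\kappa_i:=3+2/\alpha(f_i)$, a continuous function on $I^\infty$, and for $\nu\geq1$ set
\[
G_{i,\nu}(x):=G_i(x)+\nu^{-\kappa_i}\|x\|\sin\big(\nu x_1/\|x\|\big).
\]
Fix $i$. As $\nu\to\infty$ the perturbation tends to zero in $C^2(\Sp^{n-1})$, uniformly on $I^\infty$. So for large $\nu$ we have $(p_i,G_{i,\nu})\in\Y$, and $\Phi(p_i,G_{i,\nu})$ is within $d_0$-distance $1/i$ of $\Phi(p_i,G_i)$. We claim that for large $\nu$ also
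\begin{equation}\label{eq:close}
d\big(\Phi(p_i,G_{i,\nu}),\Phi(p_i,G_i)\big)<\alpha(f_i)/2\quad\text{on }I^\infty.
\end{equation}
Otherwise this fails along sequences $\nu\to\infty$ and $\xi_\nu\to\xi$. Take the integer $k$ with $\kappa_i(\xi)-1\leq k<\kappa_i(\xi)$. At $\xi_\nu$ the perturbation tends to zero in $C^k$, so both bodies converge in $C^k$ and in $d_0$ to the same limit. The upper limit of the left side of \eqref{eq:close} is then at most $2^{-k}<1/k<\alpha(f_i(\xi))/2$. This contradiction proves the claim.

Let $L_i$ be the maximum of $\|G_i\|_{C^i(\Sp^{n-1})}$ over $I^\infty$. Choose $\nu_i\geq i(1+L_i)$ so large that all the above estimates hold, and put $g_i:=\Phi(p_i,G_{i,\nu_i})$. Then $d(g_i,f_i)<\alpha(f_i)$, so $g_i$ is $\V$-close to $f_i$.

Suppose that $g_i(\xi_i)\to K\in\Kpc$ along a subsequence. From now on all maps with index $i$ are evaluated at $\xi_i$. Since $\alpha$ is $\frac12$-Lipschitz, $\alpha(f_i)\geq\frac23\alpha(g_i)$, which is bounded away from zero. So $\kappa_i\leq k-1$ for a fixed integer $k$. Since $d_0(f_i,g_i)<2/i$, we have $p_i\to m(K)$. Choose a smooth compact arc in $\Sp^{n-1}$, parametrized by $x_1$, on which the gauge of $K-m(K)$ is positive. By \eqref{eq:Ck}, the functions $G_{i,\nu_i}$ are bounded in $C^k$ on this arc. However, for large $i$ the $k$th derivative of the perturbation along the arc attains the value $\nu_i^{k-\kappa_i}\geq\nu_i$, while that of $G_i$ is $O(L_i)=o(\nu_i)$. This contradiction shows that the images of the $g_i$ are locally finite.
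\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:flat}}\label{subsec:proof1}
By Proposition \ref{prop:flat}, we need only compute the deformation \eqref{eq:Kt} on half-spaces. Let $K=\{\la u,\cdot\ra\leq s\}$, where $\|u\|=1$. By equivariance $p$ is a multiple of $u$. Further $e=u$, $q=su$, and $D$ is the segment $[o,w]$. So $D_t=[tw,w]$ has the same polar as $D$, and
\[
K_t=K-tsu.
\]
Thus $\Hs^n$ stays fixed, and the two sides of any hyperplane keep a common boundary. So the deformation descends to $\partial\K^n$. It is continuous there, since the product of a quotient map with the identity of $[0,1]$ is a quotient map.\qed

\subsection{Proof of Theorem \ref{thm:homeo}}
(1) By Lemma \ref{lem:Z}, every $G_\delta$ subset $X$ of $\K^n$ is separable and completely metrizable. If $X\supset\Kpc$, then Propositions \ref{prop:anr} and \ref{prop:dap}, together with (B), show that $X$ is an $\ell^2$-manifold homotopy equivalent to $\Sp^{n-1}$. By (C) it is homeomorphic to $\Sp^{n-1}\times\ell^2$.

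The listed subspaces are $G_\delta$ sets. Indeed, containing a line is a closed condition by (d). By (b), limits of boundary points are boundary points. So for each $j$ the following conditions are closed as well: $\partial K\cap j\B^n$ contains a segment of length $1/j$; some point of $\partial K\cap j\B^n$ has two outward unit normals at distance at least $1/j$ from each other. A body is strictly convex, respectively $C^1$, exactly when the first, respectively second, condition fails for all $j$.

(2) Let $T:=\Sp^{n-1}\times\R\times\ell^2$ and $T_0:=\Sp^{n-1}\times\R\times\{0\}$, and define $J\colon T\to\K^n$ by $J(e,s,v):=\{\la e,\cdot\ra\leq s\}$. This is a homotopy equivalence by Theorem \ref{thm:flat}. So, by (1) and (C), it is homotopic to a homeomorphism $\Theta$. Now $J|_{T_0}$ is an embedding onto the closed set of all half-spaces, which is a $Z$-set by Lemma \ref{lem:smooth}. Since points are $Z$-sets in $\ell^2$, $\Theta(T_0)$ is a $Z$-set too. By (C), we may compose $\Theta$ with a homeomorphism of $\K^n$ so that $\Theta=J$ on $T_0$. The identifications made by the boundary map then become $(e,s,0)\sim(-e,-s,0)$.

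(3) As in (1), it remains only to check complete metrizability. Let $X$ be either the locally compact space $\U^n$ with the bounded-Hausdorff topology, or $\K^n$ with the asymptotic topology. On $X$ the function $F_K$ depends continuously on $K$ in the sense of locally uniform convergence. Hence the pairs $(K,F_K)$ with $K$ smooth form a closed subset of the completely metrizable space $X\times C^\infty(\R^n)$. In this subset, positivity of the curvature on $\partial K\cap j\B^n$ is an open condition for each $j$. A positively curved element of $\U^n$ contains no line, and so belongs to $\K^n$. Thus these countably many open conditions define $\Kpc$.\qed

\subsection{Proof of Theorem \ref{thm:all}}
Let $\D'$ be the space of compact convex sets $D\neq\{o\}$ with $o\notin\inte D$, and let $\D\subset\D'$ consist of those which contain $o$. Polarity identifies $\D$ with the open set $\U^n_o:=\{K\in\U^n\mid o\in\inte K\}$. We use the center $m(D)$ and the matrix $M(D)$ of Proposition \ref{prop:center}, and write $\lambda(\cdot)$ for the least eigenvalue of a symmetric matrix.

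\begin{lem}\label{lem:Uanr}
$\U^n$ is an ANR.
\end{lem}
\begin{proof}
The translates of $\U^n_o$ cover $\U^n$, so it suffices to show that $\D$ is an ANR. The compact convex sets containing $o$ form, via support functions, a convex subset of $C(\Sp^{n-1})$. We construct a retraction $\rho$ of this set onto $\D\cup\{\{o\}\}$, in which $\D$ is open.

If $o\notin\inte D$, set $\rho(D):=D$. Otherwise $M:=M(D)$ is positive definite. Write $m:=m(D)$, let $\sigma$ be the largest number in $[0,\lambda(M)]$ with $-\sigma m\in D$, and set
\[
\rho(D):=(I-\sigma M^{-1})(D+\sigma m).
\]
This set contains $o$, but not in its interior. Indeed, either $\sigma=\lambda(M)$ and the matrix is singular, or else the matrix is invertible and $o\in\partial(D+\sigma m)$. On the open set where $o\in\inte D$, the number $1/\sigma$ is the larger of $1/\lambda(M)$ and the gauge of $D$ at $-m$. So $\rho$ is continuous there.

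Now suppose that $D_i\to D$, where $o\in\inte D_i$ and $o\notin\inte D$. We claim that $\sigma_i\to0$. If $D$ has no interior points, then $\lambda(M_i)\to0$. Otherwise $m\in\inte D$ and $o\in\partial D$. Then for each $s>0$ we have $-sm\notin D$, and so $\sigma_i<s$ for large $i$. This proves the claim, and gives $D_i+\sigma_im_i\to D$. Let $y_i\in D_i+\sigma_im_i$ converge, along a subsequence, to $y\in D$. Since $o\in D$, the point $y$ lies in the range of $M$, say $y=M\xi$. As $\|\sigma_iM_i^{-1}\|\leq1$,
\[
\sigma_iM_i^{-1}y_i=\sigma_i\xi+\sigma_iM_i^{-1}(y_i-M_i\xi)\to o.
\]
Hence $\rho(D_i)\to D$.
\end{proof}

By an \emph{ellipsoid} we mean a set $E=v+A\B^n$, where $A$ is positive semidefinite and may be singular. Since $h_E(x)=\la v,x\ra+\|Ax\|$, the pair $(v,A)$ gives continuous coordinates on the space of ellipsoids. So does $(v,S)$, where $S:=A^2-vv^T$. The same formula shows that $o\in E$ if and only if $\lambda(S)\geq0$, and $o\in\inte E$ if and only if $\lambda(S)>0$. Let $\E'$ and $\E$ be the sets of ellipsoids in $\D'$ and $\D$ respectively. Thus $\E$ consists of the pairs $(v,S)\neq(o,0)$ with $\lambda(S)=0$.

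\begin{lem}\label{lem:ell}
The inclusion $\E\subset\D$ is a homotopy equivalence.
\end{lem}
\begin{proof}
It is enough to prove this for the inclusions $\D\subset\D'$, $\E\subset\E'$, and $\E'\subset\D'$.

For $D\in\D'$, the sets $(1-t)D+t\conv(D\cup\{o\})$ contain $D$. They lie in a closed half-space with $o$ on its boundary, since $D$ does. So they give a deformation retraction of $\D'$ onto $\D$.

On $\E'$ we have $\lambda(S)\leq0$. The homotopy $(v,S)\mapsto(v,S-t\lambda(S)I)$ preserves this inequality and keeps $S+vv^T$ positive semidefinite. It never reaches $(o,0)$, since it is stationary when $v=o$. So it is a deformation retraction of $\E'$ onto $\E$.

Finally, set $r(D):=m(D)+M(D)\B^n\subset D$. If $D$ is a single point then $r(D)=D$, and otherwise $r(D)$ has more than one point. Hence $r$ maps $\D'$ to $\E'$. For the same reason the sets $(1-t)D+t\,r(D)\subset D$ stay in $\D'$, and they join the identity of $\D'$ to $r$. If $D=v+A\B^n\in\E'$, then the ellipsoids
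\[
(1-t)v+t\,m(D)+\big((1-t)A+tM(D)\big)\B^n\subset(1-t)D+t\,r(D)\subset D
\]
likewise stay in $\E'$, and they join the identity of $\E'$ to $r|_{\E'}$. So $r$ is a homotopy inverse of the inclusion $\E'\subset\D'$.
\end{proof}

We can now finish the proof. For $E\in\E$, squaring the inequality $\|Ax\|\leq1-\la v,x\ra$ shows that $E^\circ$ is the quadric \eqref{eq:quadric}. Dilations of $E$ act by $(v,S)\mapsto(cv,c^2S)$, $c>0$, and each orbit meets the set $\tr S+\|v\|^2=1$ exactly once. So polarity identifies $\Q^n$ with a deformation retract of $\E$.

The map $S\mapsto S-(\tr S/n)I$ is a homeomorphism from the singular positive semidefinite matrices onto the traceless symmetric matrices, with inverse $S_0\mapsto S_0-\lambda(S_0)I$. It thus identifies $\E$ with the complement of the origin in a vector space of dimension
\[
n+\frac{n(n+1)}2-1=\frac{n(n+3)}2-1.
\]
Each dilation orbit meets the unit sphere of this vector space exactly once. Hence $\Q^n\cong\Sp^{n(n+3)/2-2}$.

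By Lemma \ref{lem:ell}, the inclusion $\Q^n\subset\U^n_o$ is a homotopy equivalence. So is the inclusion $\U^n_o\subset\U^n$, because the homotopy $K\mapsto K-t\,m(K)$ preserves $\U^n_o$ and ends in it. Finally $\Q^n$ is a closed ANR in the ANR $\U^n$, by Lemma \ref{lem:Uanr}, so the pair $(\U^n,\Q^n)$ has the homotopy extension property \cite[Chap. IV]{Hu}. For such a pair, if the inclusion is a homotopy equivalence, then the subspace is a strong deformation retract \cite[Cor. 0.20]{Hat}.\qed

\end{document}
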